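\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bc}{\mathbf{c}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\title{\bfseries A Scalar Proof of the Representation Theorem\\
for Linear Port-Hamiltonian Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
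\maketitle

\begin{abstract}
A short proof is given of the theorem of Ortega and Yin that links every
single-input/single-output linear port-Hamiltonian system in normal form, by
explicit system morphisms, to a controllable and an observable representation
with $\mathcal{O}(n)$ parameters. Both morphisms are read off from the
factorization $\lambda^2+d^2=(\lambda+id)(\lambda-id)$, and each is verified in
two lines. The argument uses no Cayley--Hamilton theorem, matrix powers,
determinants, or realization theory, and it covers non-canonical systems with no
case distinction. The same coordinates yield the unique identification of
canonical systems by $2n$ global Euclidean coordinates.
\end{abstract}

\tableofcontents

\section*{Glossary of main symbols}
\addcontentsline{toc}{section}{Glossary of main symbols}
\begin{tabular}{ll}
$PH_n$, $PH_n^{can}$ & Port-Hamiltonian systems $(Q,B)$ in normal form; the canonical ones\\
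$\Theta_n$ & Parameter pairs $(\bd,\bv)\in\R_+^n\times\R^{2n}$, where $\R_+=(0,\infty)$\\
$D$, $\Delta$ & The matrices $\diag(\bd)$ and $\diag(D,D)$\\
$\beta_l$, $r_l$ & The numbers $v_l+iv_{n+l}$ and $|\beta_l|^2$\\
$p$, $p_l$ & The polynomials $\prod_{j}(\lambda^2+d_j^2)$ and $\prod_{j\ne l}(\lambda^2+d_j^2)$\\
$C$, $\be$, $\bc$ & State matrix, input vector, and readout of the controllable representation\\
$\kappa_l$ & The row of coefficients of $(\lambda-id_l)p_l(\lambda)$
\end{tabular}

\section{Introduction}

Port-Hamiltonian systems \cite{vdSJ} model physical devices that exchange energy
with their surroundings. Estimating them from data without losing that structure
is an active subject (see, for instance, \cite{CGB,EM,ECLW}), and it calls for
parametrizations with little redundancy. For lossless linear systems of dimension
$2n$ with one input and one output, Ortega and Yin \cite{OY} found such a
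parametrization. Their main result, \cite[Theorem 3.3]{OY}, attaches to each
system two companion-form systems that depend on only $3n$ numbers. One maps into
the given system and the other receives a map from it. They go on to show that
canonical systems are identified by $2n$ numbers. (All numbering and all
comparisons of proofs refer to the March 2023 arXiv version of \cite{OY}.)

The proof in \cite{OY} assembles the first morphism from $2n$ polynomials in the
state matrix. Equivariance is checked column by column, using a block determinant
and the Cayley--Hamilton theorem. The readout is then computed separately for even
and odd indices, the latter by reducing an alternating sum of symmetric functions.
A parallel construction by rows gives the second morphism. Textbook realization
theory \cite{Kailath} can shorten this: one expands the adjugate of
$\lambda\mathbb{I}-A$ to obtain the same matrix polynomials, computes the
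characteristic polynomial and the transfer function to identify the coefficients,
and dualizes. That route still rests on the general reduction to companion form,
and hence on the Cayley--Hamilton identity. The state-space isomorphism theorem
\cite{Kalman} is another shortcut, but it reaches only canonical systems.

The proof given here needs no general reduction. In complex coordinates the system
consists of $n$ scalar equations $\dot w_l=-id_lw_l+\beta_lu$. Let $\kappa_l$ be
the row of coefficients of $(\lambda-id_l)\prod_{j\neq l}(\lambda^2+d_j^2)$. Then
the two morphisms are
\[
w_l=\beta_l\,\kappa_l\bs
\qquad\text{and}\qquad
\bs=\re\sum_l d_l\bar\beta_lw_l\,\kappa_l^T ,
\]
and the same three one-line properties of $\kappa_l$ verify both.

The ingredients are classical. A companion matrix acts as multiplication by
$\lambda$ modulo a polynomial $p$, which is the starting point of Fuhrmann's
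polynomial models \cite{Fuhrmann}. Its eigenvectors $p(\lambda)/(\lambda-\lambda_0)$
are the usual means of passing to modal form when the roots are simple (see
\cite{Brand,Kailath}). Splitting a lossless one-port into oscillators goes back to
Foster \cite{Foster}. What we add is the observation that these eigenvectors give
both morphisms of \cite{OY}, together with the prescribed readout, without ever
having to form a basis. Repeated frequencies and uncoupled modes therefore need no
separate treatment.

Section \ref{sec:prelim} fixes the notation. Section \ref{sec:rep} states the
representation theorem (Theorem \ref{thm:main}) and shows that our morphisms are
those of \cite{OY}. Section \ref{sec:id} recovers the identification results in
the same coordinates. Proofs are collected in the appendices. The whole proof of
Theorem \ref{thm:main} is Appendix \ref{app:main}, together with the change of
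variables \eqref{eq:modal}. No result of \cite{OY} is used anywhere.

\section{Preliminaries}\label{sec:prelim}

We collect the definitions that enter the statements.

\subsection{State-space systems and morphisms}

A linear system $(A,b,\gamma)$ on a finite-dimensional real vector space is given
by $\dot\bx=A\bx+bu$, $y=\gamma\bx$, with $u,y\in\R$. A linear map $f$ is a
\emph{system morphism} from $(A,b,\gamma)$ to $(A',b',\gamma')$ if, for all $\bx$
and $u$,
\[
f(A\bx+bu)=A'f\bx+b'u\quad\text{(equivariance)},\qquad
\gamma'f\bx=\gamma\bx\quad\text{(readout invariance)}.
\]
Morphisms can be composed. An invertible morphism is an \emph{isomorphism}, and we
write $\sim_{sys}$ for the resulting equivalence relation. A system is
\emph{controllable} if the vectors $A^jb$ span the state space, \emph{observable}
if the forms $\gamma A^j$ span its dual, and \emph{canonical} if it is both.

\subsection{Port-Hamiltonian systems}

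Let $\J=\left[\begin{smallmatrix}0&\mathbb{I}_n\\-\mathbb{I}_n&0\end{smallmatrix}\right]$.
The set $PH_n$ of \emph{linear port-Hamiltonian systems in normal form} consists
of the systems
\begin{equation}\label{eq:ph}
\dot\bz=\J Q\bz+Bu,\qquad y=B^TQ\bz,
\end{equation}
where $\bz,B\in\R^{2n}$ and $Q$ is symmetric and positive-definite. We identify
such a system with the pair $(Q,B)$. The symplectic group $Sp(2n,\R)$ is defined by
$S^T\J S=\J$ or, equivalently, by $S\J S^T=\J$.

\subsection{Williamson's normal form and complex coordinates}

For $(\bd,\bv)\in\Theta_n:=\R_+^n\times\R^{2n}$ and $l=1,\dots,n$, we write
\[
D=\diag(\bd),\qquad \Delta=\diag(D,D),\qquad
\beta_l=v_l+iv_{n+l},\qquad r_l=|\beta_l|^2 .
\]
The next classical theorem is needed, here as in \cite{OY}, in order to state the
main result. Its short proof from \cite{SCS} is recalled in Appendix
\ref{app:will}.

\begin{theorem}[Williamson \cite{Williamson}]\label{thm:will}
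Each symmetric positive-definite $2n\times2n$ matrix $Q$ equals $S^T\Delta S$ for
some $S\in Sp(2n,\R)$ and $\bd\in\R^n_+$.
\end{theorem}

Given any such decomposition, put $\bv=SB$ and call $(\bd,\bv)$ \emph{Williamson
parameters} of $(Q,B)$. Since $S\J S^T=\J$, the variable $\bx=S\bz$ obeys
$\dot\bx=\J\Delta\bx+\bv u$, $y=\bv^T\Delta\bx$. In terms of $w_l=x_l+ix_{n+l}$,
this reads
\begin{equation}\label{eq:modal}
\dot w_l=-id_lw_l+\beta_lu\quad(l=1,\dots,n),\qquad
y=\re\sum_{l}d_l\bar\beta_lw_l .
\end{equation}
Thus the real-linear bijection $W_S:\R^{2n}\to\CC^n$, $\bz\mapsto\bw$, is a system
isomorphism from \eqref{eq:ph} to \eqref{eq:modal}.

\section{Controllable and observable Hamiltonian representations}\label{sec:rep}

We first recall the two representations of \cite[Definition 3.1]{OY} and then
state the theorem with closed formulas for its morphisms.

\begin{definition}\label{def:rep}
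Let $(\bd,\bv)\in\Theta_n$ and
$p(\lambda)=\prod_{l=1}^n(\lambda^2+d_l^2)=\lambda^{2n}+\sum_{j<2n}a_j\lambda^j$.
Set
\[
C=\begin{bmatrix}
0&1&&\\ \vdots&&\ddots&\\ 0&&&1\\ -a_0&-a_1&\cdots&-a_{2n-1}
\end{bmatrix},\qquad
\be=\begin{bmatrix}0\\ \vdots\\0\\1\end{bmatrix},\qquad
\bc=(0,c_{2n-1},0,c_{2n-3},\dots,0,c_1),
\]
where
\begin{equation}\label{eq:c}
c_{2k+1}=\sum_{l=1}^nd_lr_l
\sum_{\substack{j_1<\dots<j_k\\ j_1,\dots,j_k\ne l}}(d_{j_1}\cdots d_{j_k})^2,
\qquad k=0,\dots,n-1,
\end{equation}
and the inner sum is $1$ for $k=0$. The \emph{controllable} and the
\emph{observable Hamiltonian representations} are the systems on $\R^{2n}$
\[
\theta_{CH_n}(\bd,\bv):\ \begin{cases}\dot\bs=C\bs+\be u,\\ y=\bc\bs,\end{cases}
\qquad\qquad
\theta_{OH_n}(\bd,\bv):\ \begin{cases}\dot\bs=C^T\bs+\bc^Tu,\\ y=\be^T\bs.\end{cases}
\]
\end{definition}

In \cite{OY}, $C$ and $\bc$ are called $g_1^{ctr}(\bd)$ and $g_2^{ctr}(\bd,\bv)$,
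and \eqref{eq:c} is written as $\bv^T\diag(F_k,F_k)\bv$.

For a polynomial $q$ of degree less than $2n$, let $[q]$ be the row of its
coefficients of $1,\lambda,\dots,\lambda^{2n-1}$. Put
\[
p_l=\prod_{j\ne l}(\lambda^2+d_j^2),\qquad \kappa_l=[(\lambda-id_l)\,p_l],
\]
and define real-linear maps $L:\R^{2n}\to\CC^n$ and $M:\CC^n\to\R^{2n}$ by
\begin{equation}\label{eq:LM}
(L\bs)_l=\beta_l\,\kappa_l\bs,\qquad
M\bw=\re\sum_ld_l\bar\beta_lw_l\,\kappa_l^T .
\end{equation}

\begin{theorem}[{Ortega and Yin \cite[Theorem 3.3]{OY}}]\label{thm:main}\leavevmode
\begin{description}
\item[(i)] For all $S\in Sp(2n,\R)$ and $(\bd,\bv)\in\Theta_n$, the pair
$\varphi_S(\bd,\bv):=(S^T\Delta S,\,S^{-1}\bv)$ lies in $PH_n$, and $W_S^{-1}L$ is a
linear system morphism from $\theta_{CH_n}(\bd,\bv)$ to $\varphi_S(\bd,\bv)$.
\item[(ii)] Let $(Q,B)\in PH_n$, let $Q=S^T\Delta S$ be any Williamson
decomposition, and let $\bv=SB$. Then $MW_S$ is a linear system morphism from
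$(Q,B)$ to $\theta_{OH_n}(\bd,\bv)$.
\end{description}
\end{theorem}

\begin{remark}[\textbf{The domain of $\varphi_S$}]
In \cite{OY} the argument of $\varphi_S$ is written as $\theta_{CH_n}(\bd,\bv)$.
Different parameters can give the same representation, so we display the
parameters themselves. The statement holds for every choice of them.
\end{remark}

The next proposition is not needed for the theorem. It shows that \eqref{eq:LM}
describes exactly the maps constructed in \cite{OY}, and it recovers the
invertibility criterion given there.

\begin{proposition}[\textbf{Uniqueness and invertibility}]\label{prop:inv}
In each part of Theorem \ref{thm:main} there is only one linear morphism.
Moreover, the following are equivalent: $(Q,B)$ is controllable; $(Q,B)$ is
observable; $L$ is invertible; $M$ is invertible; $(\bd,\bv)$ belongs to
\[
\Theta_n^{can}:=\{(\bd,\bv)\in\Theta_n\mid
\text{the $d_l$ are distinct and every $r_l>0$}\}.
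\]
\end{proposition}

\section{Unique identification of linear port-Hamiltonian systems}\label{sec:id}

We now determine which parameters describe the same system. The results below
contain Theorem 4.9 and Propositions 4.17, 4.19, and 4.20 of \cite{OY}. We do not
discuss the Lie groupoid formulation given there.

\subsection{Equivalence classes by filters and by system isomorphisms}

The \emph{filter} of $(A,b,\gamma)$ means here its input/output map from the zero
initial state, that is, convolution with $h(t)=\gamma e^{tA}b$. Some convention on
initial states is necessary, since isomorphisms relabel them; the journal version
of \cite{OY} likewise identifies systems up to initializations. Two systems have
the same filter exactly when they have the same $h$, and morphisms preserve $h$.

\begin{definition}[\cite{OY}]\label{def:rel}
We write $(\bd,\bv)\sim_{sys}(\bd',\bv')$ if the two controllable representations
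are isomorphic. We write $(\bd,\bv)\sim_\star(\bd',\bv')$ if there are an
invertible matrix $A$ and a permutation matrix $P_\sigma$ such that, with
$P=\diag(P_\sigma,P_\sigma)$,
\begin{equation}\label{eq:star}
P\Delta P^T=\Delta',\qquad A\J\Delta=\J\Delta A,\qquad
PA\bv=\bv',\qquad A^T\Delta A\bv=\Delta\bv .
\end{equation}
\end{definition}

Both relations are governed by the total weight
$\mu(\omega)=\sum_{l:\,d_l=\omega}r_l$ carried by each frequency $\omega>0$. Up to
normalization, these weights are the coefficients in Foster's expansion of the
transfer function \cite{Foster,tHN}, and part (I) below is the classical uniqueness
of that expansion.

\begin{theorem}\label{thm:class}
Let $(Q,B),(Q',B')\in PH_n$ have Williamson parameters $(\bd,\bv),(\bd',\bv')$.
\begin{description}
\item[(I)] The two systems have the same filter if and only if $\mu=\mu'$.
\item[(II)] The following are equivalent:
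\begin{description}
\item[(a)] $\bd'$ is a rearrangement of $\bd$, and $\mu=\mu'$;
\item[(b)] $(Q,B)\sim_{sys}(Q',B')$;
\item[(c)] $(\bd,\bv)\sim_{sys}(\bd',\bv')$;
\item[(d)] $(\bd,\bv)\sim_\star(\bd',\bv')$.
\end{description}
\item[(III)] The map $\iota(\bd,\bv)=(\Delta,\bv)$ induces a homeomorphism
$\Theta_n/{\sim_\star}\to PH_n/{\sim_{sys}}$.
\end{description}
\end{theorem}

\begin{remark}[\textbf{Unknown dimension}]
For $m\ge n$, append to \eqref{eq:modal} $m-n$ equations with $d_l=1$ and
$\beta_l=0$. This is the padding of \cite[Section 5]{OY}. The inclusion
$\CC^n\subset\CC^m$ is a morphism, so Theorem \ref{thm:main}(ii) maps every system
in $PH_n$ to an observable representation of dimension $2m$. Padding leaves $\mu$
unchanged, so by condition (a) two systems are isomorphic exactly when their
paddings are.
\end{remark}

\subsection{Global Euclidean coordinates for canonical systems}

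The group $S_n\rtimes\mathbb{T}^n$ acts on $\Theta_n^{can}$ by permuting the pairs
$(d_l,\beta_l)$ and multiplying each $\beta_l$ by a phase. Let
$\mathcal{PH}_n^{can}$ be the set of filters of canonical systems, topologized as a
quotient of $PH_n^{can}$, and let
$\mathcal{X}^n_\uparrow=\{\bd\mid 0<d_1<\dots<d_n\}$. Define
$\rho:\Theta_n^{can}\to\mathcal{X}^n_\uparrow\times\R_+^n$ by listing the pairs
$(d_l,r_l)$ in order of increasing $d_l$.

\begin{theorem}\label{thm:can}
The maps $\iota$ and $\rho$ induce homeomorphisms
\[
\mathcal{PH}_n^{can}\cong PH_n^{can}/{\sim_{sys}}
\cong\Theta_n^{can}/{\sim_\star}
=\Theta_n^{can}/{\sim_{sys}}
=\Theta_n^{can}/(S_n\rtimes\mathbb{T}^n)
\cong\mathcal{X}^n_\uparrow\times\R^n_+ .
\]
The last one is a global chart for the quotient manifold structure of the orbit
space.
\end{theorem}

\section{Conclusions}

The representation theorem comes down to three properties of the polynomial
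$p(\lambda)/(\lambda+id_l)$: it is an eigenvector of multiplication by $\lambda$
modulo $p$, it is monic, and its real part is $\lambda p_l$. Written for rows,
these properties give the controllable representation. Written for columns, they
give the observable one. Distinct frequencies and nonzero couplings matter only
when the morphisms are to be inverted.

\section{Appendices}

\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}

The matrix $S^T\Delta S$ is symmetric and positive-definite, and in both parts
$W_S$ identifies the port-Hamiltonian system with \eqref{eq:modal}. It remains to
show that $L$ and $M$ are morphisms to and from \eqref{eq:modal}. We use three
identities:
\begin{equation}\label{eq:three}
\kappa_l\be=1,\qquad \kappa_lC=-id_l\kappa_l,\qquad
\re\sum_ld_lr_l\kappa_l=\bc .
\end{equation}
The first says that $q_l=(\lambda-id_l)p_l$ is monic of degree $2n-1$. Hence right
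multiplication by $C$ shifts $[q_l]$ one place to the right and subtracts
$(a_0,\dots,a_{2n-1})$, that is, $[q_l]C=[\lambda q_l-p]$. As
$p=(\lambda+id_l)q_l$, this is the second identity. Finally,
$\re\kappa_l=[\lambda p_l]$. The polynomial $\lambda p_l$ is odd, and its
coefficient of $\lambda^{2n-1-2k}$ is the inner sum in \eqref{eq:c}. This is the
third identity.

\medskip\noindent\textbf{Proof of part (i).}
By \eqref{eq:three}, and since $\bs$ is real,
\begin{align*}
\big(L(C\bs+\be u)\big)_l&=\beta_l\kappa_l(C\bs+\be u)=-id_l(L\bs)_l+\beta_lu,\\
\re\sum_ld_l\bar\beta_l(L\bs)_l&=\re\sum_ld_lr_l\kappa_l\bs=\bc\bs .
\end{align*}
These are equivariance and readout invariance for $L$.

\medskip\noindent\textbf{Proof of part (ii).}
By the transposes of \eqref{eq:three}, and since $C$ and $u$ are real,
\begin{align*}
M(-iD\bw+\beta u)&=\re\sum_ld_l\bar\beta_lw_l\,C^T\kappa_l^T
 +u\re\sum_ld_lr_l\kappa_l^T=C^TM\bw+\bc^Tu,\\
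\be^TM\bw&=\re\sum_ld_l\bar\beta_lw_l .
\end{align*}
These are equivariance and readout invariance for $M$. \qed

\subsection{Proof of Proposition \ref{prop:inv}}

The matrix $K=[\be\,|\,C\be\,|\cdots|\,C^{2n-1}\be]$ has ones on its antidiagonal and
zeros above it, so it is invertible. Let $f$ and $g$ be linear morphisms as in parts
(i) and (ii), respectively. Then
\[
fC^j\be=(\J Q)^jB,\qquad (C^j\be)^Tg=B^TQ(\J Q)^j\qquad(j\geq0).
\]
Thus $fK$ is the controllability matrix of $(Q,B)$ and $K^Tg$ is its observability
matrix. This determines $f$ and $g$. It also shows that $L$ is invertible exactly
when $(Q,B)$ is controllable, and $M$ exactly when $(Q,B)$ is observable.

By \eqref{eq:LM}, each of $L$ and $M$ is invertible if and only if all $\beta_l\ne0$
and the real and imaginary parts of the $\kappa_l$ form a basis of $\R^{2n}$. The
latter means that the $2n$ rows $\kappa_l,\bar\kappa_l$ are independent over $\CC$.
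If the $d_l$ are distinct, this holds because the rows are left eigenvectors of $C$
with the distinct eigenvalues $\mp id_l$. If $d_j=d_l$ for some $j\ne l$, it fails
because $\kappa_j=\kappa_l$. \qed

\subsection{Proof of Theorem \ref{thm:class}}

\noindent\textbf{Proof of part (I).}
From \eqref{eq:modal},
\begin{equation}\label{eq:h}
h(t)=\re\sum_ld_lr_le^{-id_lt}=\sum_{\omega>0}\omega\mu(\omega)\cos\omega t ,
\end{equation}
and cosines with distinct positive frequencies are linearly independent on any
interval.

\medskip\noindent\textbf{Proof of part (II).}
\emph{Each of (b) and (c) implies (a).} Both $\J Q$ and the companion matrix $C$
have characteristic polynomial $p$, the former by \eqref{eq:modal}. By Theorem
\ref{thm:main}, $(Q,B)$ and $\theta_{CH_n}(\bd,\bv)$ also share the function
\eqref{eq:h}. Isomorphisms preserve $p$ and $h$, and these determine $\bd$ up to
order and $\mu$.

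\emph{(a) implies (c).} By \eqref{eq:three},
$\bc=\big[\sum_\omega\omega\mu(\omega)\,\lambda p/(\lambda^2+\omega^2)\big]$. So the
two controllable representations are equal.

\emph{(a) implies (b).} For each $\omega$, the vectors $(\beta_l)_{d_l=\omega}$ and
$(\beta'_l)_{d'_l=\omega}$ have the same number of entries and the same norm, so a
unitary map sends the first to the second. The direct sum $U$ of these maps is
unitary, with $UD=D'U$ and $U\beta=\beta'$. Hence $\beta'^*D'U=\beta^*D$, and $U$ is
an isomorphism between the two systems \eqref{eq:modal}.

\emph{(b) is equivalent to (d).} Condition (b) means that
$(\Delta,\bv)\sim_{sys}(\Delta',\bv')$. Either condition provides a $P$ with
$P\Delta P^T=\Delta'$; for (b) this follows from (a). Given such a $P$, which
commutes with $\J$, the last three equations in \eqref{eq:star} are equivalent to
\[
(PA)\J\Delta=\J\Delta'(PA),\qquad (PA)\bv=\bv',\qquad
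\bv'^T\Delta'(PA)=\bv^T\Delta .
\]
These say that $PA$ is a morphism from $(\Delta,\bv)$ to $(\Delta',\bv')$. Every
invertible matrix has the form $PA$ with $A$ invertible, so the equivalence
follows.

\medskip\noindent\textbf{Proof of part (III).}
Consider the pair of polynomials
\[
\chi(Q,B)=(p,N):=\big(\det(\lambda\mathbb{I}-\J Q),\
B^TQ\operatorname{adj}(\lambda\mathbb{I}-\J Q)B\big),
\]
whose coefficients are continuous in $(Q,B)$, and let $Y$ be the image of $\chi$.
The quotient $N/p$ is the Laplace transform of \eqref{eq:h}. Hence
$N=\sum_ld_lr_l\lambda p_l$ and, by (II), the fibers of $\chi$ are the isomorphism
classes. By (II) and Theorem \ref{thm:will}, $\iota$ and $\chi$ induce continuous
bijections
\[
\Theta_n/{\sim_\star}\longrightarrow PH_n/{\sim_{sys}}\longrightarrow Y .
\]
Take a sequence in $\Theta_n$ whose image under $\chi\circ\iota$ converges in $Y$.
The coefficients $\sum_ld_l^2$ of $p$ and $\sum_ld_lr_l$ of $N$ stay bounded, and
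$p(0)=\prod_ld_l^2$ stays away from zero. So the $d_l$ stay in a compact subset of
$\R_+$, the vector $\bv$ stays bounded, and a subsequence converges in $\Theta_n$.
Therefore $\chi\circ\iota:\Theta_n\to Y$ is a closed map. The composite of the two
bijections is then a homeomorphism, and hence so is each of them. \qed

\subsection{Proof of Theorem \ref{thm:can}}

By Proposition \ref{prop:inv}, the canonical systems are those with parameters in
$\Theta_n^{can}$. On that set, $\mu$ is nonzero exactly at the $n$ points $d_l$, and
$\mu(d_l)=r_l$. So $\mu=\mu'$ holds if and only if the pairs $(d_l,r_l)$ and
$(d_l',r_l')$ agree up to order. This condition describes both the fibers of $\rho$
and the orbits of $S_n\rtimes\mathbb{T}^n$, and it is equivalent to condition (a) of
Theorem \ref{thm:class}. By parts (I) and (II) of that theorem, all the equivalence
relations in the statement therefore correspond to one another. The homeomorphism
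in part (III) restricts to the canonical subsets, as these are open and saturated.

The sorting permutation is locally constant on $\Theta_n^{can}$, and
$\beta\mapsto|\beta|^2$ is a submersion of $\CC\setminus\{0\}$ onto $\R_+$. Thus
$\rho$ is a surjective submersion whose fibers are the orbits. It therefore
identifies the orbit space with $\mathcal{X}^n_\uparrow\times\R_+^n$, both
topologically and as a quotient manifold. \qed

\subsection{A note on the proof of Theorem \ref{thm:will}}\label{app:will}

This argument is due to Simon, Chaturvedi, and Srinivasan \cite{SCS}. The matrix
$Q^{1/2}\J Q^{1/2}$ is real, skew-symmetric, and invertible. The spectral theorem
gives an orthogonal $O$ and $\bd\in\R_+^n$ with $OQ^{1/2}\J Q^{1/2}O^T=\J\Delta$.
Since $\Delta^{-1/2}$ commutes with $\J$, the matrix $S=\Delta^{-1/2}OQ^{1/2}$
satisfies $S\J S^T=\J$ and $S^T\Delta S=Q$. \qed

\end{document}
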